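\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ra}{\rightarrow}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$}
\begin{document}
\begin{center}
{\Large\bf Complete Families of Abelian Varieties in ${\bf P_N}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent
{\bf Introduction:} How far can a smooth subvariety of $\Pe_N$ move without becoming singular? In other words, how large can a complete subvariety of the Hilbert scheme be if all its points represent smooth varieties? For curves this problem was investigated by Chang and Ran [CR1], [CR2], who showed for instance that nondegenerate elliptic curves in $\Pe_3$ form no nonconstant complete family. Benoist [B] found the first nonconstant complete families of smooth nondegenerate space curves.

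A family of $g$--folds over a $b$--dimensional base can always be placed in $\Pe_{2g+b+1}$ by a general projection. The difficulty is to decide whether one can do better, as happens in Benoist's examples. For a single abelian variety, that is for $b=0$, the answer is the theorem of Van de Ven [V]: only plane cubics and Horrocks--Mumford surfaces lie in $\Pe_{2g}$.

This note solves the problem for complex abelian varieties, for all $g$ and $N$ and all polarizations. Let $\ch_{g,N}$ be the open subset of the Hilbert scheme of $\Pe_N$ parametrizing subvarieties isomorphic to an abelian variety of dimension $g\geq1$. Call such a subvariety {\it exceptional} if its linear span has dimension $2g$.

\head{Theorem.} {\it Let $X\in\ch_{g,N}$. The maximal dimension of an irreducible complete subvariety of $\ch_{g,N}$ through $X$ is $N-2g$ if $X$ is exceptional, and $N-2g-1$ otherwise.}
\bigskip

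The members of the family are allowed to vary in moduli, and this is the main case of the proof. It also gives Van de Ven's theorem with parameters: an abelian scheme with maximal variation over a projective base of dimension $b\geq1$ embeds fibrewise into $\Pe_N$ if and only if $N\geq 2g+b+1$.

Van de Ven's proof rests on the double point formula, and Chang and Ran use numerical conditions of this kind on the total space of a family. In our situation theta functions allow one to write the number of double points as a sum of nonnegative terms. One of these terms depends only on the degree and on the Hodge classes of a compact subvariety of $\ca_g$. We show that it vanishes only in the exceptional case, using the results of Keel and Sadun [KS] and of Grushevsky, Mondello, Salvati Manni and Tsimerman [GMST] on such subvarieties.

Section 1 collects the quoted results and brings a family into a normal form. The relevant double point number is computed in Section 2, and its vanishing is analysed in Section 3. The theorem is proved in Section 4. Section 5 treats abelian schemes with varying moduli, and Section 6 lists questions which remain open.

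\section{Families of abelian varieties in ${\bf P_N}$}

The ground field is $\C$, and Chern classes are taken in rational cohomology. Let $\ca_g$ be the moduli space of principally polarized abelian varieties of dimension $g$. For an abelian scheme $\pi:\cx\ra B$ let $\ce=\pi_*\Omega^1_{\cx/B}$ be the Hodge bundle, and put
$$
\lambda_k=c_k(\ce),\qquad u=\tfrac12\lambda_1 .
$$
The classes $\lambda_k$ are also defined on $\ca_g$, where $\lambda_1$ is ample. The following facts will be used.

\medskip
{\bf (1)} (Van de Ven [V]) An abelian variety of dimension $g$ does not embed into $\Pe_{2g-1}$. If it is embedded into $\Pe_{2g}$, it is a plane cubic or a surface of degree $10$ in $\Pe_4$. The latter are the surfaces of Horrocks and Mumford [HM].

\medskip
{\bf (2)} One has $c(\ce)c(\ce^*)=1$, because a flat bundle is an extension of $\ce^*$ by $\ce$ (Mumford's relation). In particular $\lambda_2=2u^2$.

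\medskip
{\bf (3)} If $B$ is smooth and projective, then $\ce$ is nef (Griffiths [G]). Hence its Schur classes, in particular $\lambda_k$ and $\lambda_1\lambda_k-\lambda_{k+1}$, have nonnegative intersection with all products of nef divisor classes ([DPS], Theorem 2.5).

\medskip
{\bf (4)} ([GMST]) A compact subvariety of $\ca_g$ has dimension at most $g-1$ if $g\leq15$, and at most $g^2/16$ if $g\geq16$.

\medskip
{\bf (5)} (Keel and Sadun [KS], Main Theorem) Let $M\subset\ca_g$ be a compact subvariety with $\lambda_i|M=0$ in $H^{2i}(M,\mathbb{R})$ for some $i$ with $3\leq i\leq g$. Then $\dim M<i(i-1)/2$. We need only the case $g=4$, $i=3$.

\medskip
Now let $W\subset\ch_{g,N}$ be an irreducible complete subvariety of dimension $b$. Let $d$ be the degree of its members $X$, so that
$$
\chi:=h^0(\co_X(1))=d/g! .
$$
For a morphism $B\ra W$ we write $\pi:\cx\ra B$ for the induced family $\cx\subset B\times\Pe_N$, and $\cl$ for the pullback of $\co_{\Pe_N}(1)$ to $\cx$.

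\head{Lemma 1.1.} {\it There is a generically finite surjective morphism $B\ra W$, with $B$ smooth, irreducible and projective, such that}
\begin{itemize}
\item[(i)] {\it $\pi$ is an abelian scheme, and if $e$ denotes its zero section, the line bundle $\cl_0=\cl\otimes\pi^*e^*\cl^{-1}$ is symmetric;}
\item[(ii)] {\it the kernel $K$ of the polarization defined by $\cl$ is a constant group scheme;}
\item[(iii)] {\it $\pi_*\cl\simeq V\otimes T$ with a vector space $V$ and a line bundle $T$ on $B$.}
\end{itemize}

\noindent
{\bf Proof.} We make several generically finite base changes, each followed by a resolution of singularities. Passing to a multisection gives a section of $\pi$, so $\pi$ becomes an abelian scheme ([MFK], Theorem 6.14). On the geometric generic fibre some translate of the ample bundle $\cl$ is symmetric. After a further base change the point by which one translates extends to a section, which we take as the origin. Then $(-1)^*\cl_0\otimes\cl_0^{-1}$ is trivial on the generic fibre and along $e$, hence trivial. This gives (i).

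The group scheme $K$ is finite and \'etale over $B$, so an \'etale base change gives (ii). Now the finite group $K$ acts by translations on the projective bundle $\Pe(\pi_*\cl)$. On each fibre this is the irreducible Schr\"odinger representation, which is determined up to isomorphism by the commutator pairing on $K$ (see [M], \S1). This pairing is constant on $B$, and the centralizer of $K$ in the projective linear group of a fibre is finite. Hence the $K$--equivariant isomorphisms of the fibres with one fixed fibre $\Pe(V)$ form a finite \'etale covering of $B$. Over a component of this covering the projective bundle is trivial, which is (iii). \eop
\bigskip

We fix such a $B$ and put
$$
\Theta=\cl\otimes\pi^*T^{-1},\qquad \theta=c_1(\Theta),\qquad \tau=c_1(T).
$$
Thus $\pi_*\Theta=V\otimes\co_B$, and $V$ embeds every fibre of $\pi$. The next lemma is a form of the known formula for the determinant of the bundle of theta functions (compare [FC], I.5.1).

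\head{Lemma 1.2.} {\it For all $i\geq0$}
$$
\pi_*(\theta^{g+i})=d\binom{g+i}{g}u^i .
$$

\noindent
{\bf Proof.} Let $\ell=c_1(\cl_0)$. Multiplication by $2$ on $\cx$ satisfies $2^*\ell=4\ell$ and $\pi_*2^*=4^g\pi_*$. Hence $\pi_*(\ell^j)=0$ for $j\neq g$, while $\pi_*(\ell^g)=d$. The relative tangent bundle is $\pi^*\ce^*$, so Grothendieck--Riemann--Roch gives
$$
\operatorname{ch}(\pi_*\cl_0)=\chi\cdot\operatorname{td}(\ce^*),
$$
and in particular $c_1(\pi_*\cl_0)=-\chi u$. Since $\Theta$ differs from $\cl_0$ by a line bundle from $B$ and $\pi_*\Theta$ is trivial of rank $\chi$, it follows that $\theta=\ell+\pi^*u$. Now expand $\theta^{g+i}$. \eop
\bigskip

Two morphisms are attached to the family. First, the quotient of $\cx$ by a maximal isotropic subgroup of $K$ is principally polarized and has the same Hodge bundle as $\cx$. It defines a morphism
$$
\mu:B\ra\ca_g ,
$$
and the $\lambda_k$ are pulled back by $\mu$. We call $m=\dim\mu(B)$ the {\it number of moduli} of $W$. It is the largest integer with $u^m\neq0$.

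Secondly, restriction of linear forms is a nowhere zero homomorphism
$$
\alpha:\C^{N+1}\otimes\co_B\ra V\otimes T .
$$
It defines a morphism $a$ from $B$ to the projective space of lines in $\Hom(\C^{N+1},V)$, with $a^*\co(1)=T$. In particular $u$ and $\tau$ are both nef.

\head{Lemma 1.3.} $u^m\tau^{b-m}>0$.

\head{Proof.} Suppose an irreducible curve $C\subset B$ is contracted by $\mu$ and by $a$. By Lemma 1.2,
$$
c_1(\cl)^{g+1}\cdot\pi^{-1}(C)=(g+1)\,d\,(u+\tau)\cdot C=0 .
$$
So the image of $\pi^{-1}(C)$ in $\Pe_N$ has dimension $g$, which means that $C$ is contracted in $W$. As $B\ra W$ is generically finite, so is $(\mu,a)$. Hence $a$ is generically finite on a general fibre of $\mu$. These fibres have dimension $b-m$, and the assertion follows. \eop

\section{The secant bundle}

Let $f:Z\ra\cx\times_B\cx$ be the blow--up of the diagonal, with exceptional divisor $\Xi$ and projections $p_1,p_2:Z\ra\cx$ and $q:Z\ra B$. Then $\dim Z=2g+b$. A point $z\in Z$ determines a subscheme of length $2$ of a fibre of $\pi$. The spaces $H^0(\Theta|z)$ are the fibres of a bundle $\cs$ of rank $2$ on $Z$, and there is an exact sequence
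$$
0\ra p_2^*\Theta(-\Xi)\ra\cs\ra p_1^*\Theta\ra0 . \eqno(6)
$$
A space of sections embeds the fibre $\pi^{-1}(t)$ if and only if it generates $\cs$ along $q^{-1}(t)$. Therefore $V$ generates $\cs$, and $\C^{N+1}$ generates $\cs\otimes q^*T$.

Let $P=\Pe(\cs)$ be the bundle of rank one quotients, of dimension $2g+b+1$, and let $\zeta=c_1(\co_P(1))$. This class is nef. Classes on $B$ and their pullbacks are denoted by the same letter.

\head{Lemma 2.1.} {\it One has $\zeta^{2g+m+1}\tau^{b-m}\geq0$, with equality if $N\leq2g+b$.}

\head{Proof.} All products of $\zeta$ and $\tau$ of top degree are nonnegative. The class $\zeta+\tau$ is the pullback of the hyperplane class under a morphism $P\ra\Pe_N$. If $N\leq2g+b$, then $(\zeta+\tau)^{2g+b+1}=0$, so every term of its binomial expansion vanishes. \eop
\bigskip

By Lemma 1.3 we may define rational numbers
$$
x_k=\frac{\lambda_k\,u^{m-k}\,\tau^{b-m}}{u^m\,\tau^{b-m}}\qquad(0\leq k\leq m)
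$$
and
$$
\Gamma=\binom{2g+1}{g}\sum_{k=0}^m\frac{m!}{(m-k)!}\cdot\frac{(g+1)!}{(g+k+1)!}\,x_k . \eqno(7)
$$

\head{Proposition 2.2.} {\it The degree satisfies $d\geq\Gamma$. If $N\leq2g+b$, then $d=\Gamma$.}

\head{Proof.} By Lemmas 1.3 and 2.1 it is enough to prove
$$
\zeta^{2g+m+1}\tau^{b-m}=d\binom{2g+m+1}{m}(d-\Gamma)\,u^m\tau^{b-m}. \eqno(8)
$$
Put $n=2g+m$, $\theta_j=p_j^*\theta$ and $\xi=[\Xi]$. By (6) the pushforward of $\zeta^{n+1}$ to $Z$ is $\sum_{i=0}^n\theta_1^{n-i}(\theta_2-\xi)^i$. Since $\theta_1\xi=\theta_2\xi$, this equals
$$
\sum_{i=0}^n\theta_1^{n-i}\theta_2^i+\sum_{r=1}^n\binom{n+1}{r+1}(-\xi)^r\,\theta_1^{n-r}. \eqno(9)
$$
By Lemma 1.2 the pushforward to $B$ of the first sum in (9) is
$$
d^2\sum_{i=0}^m\binom{g+i}{g}\binom{g+m-i}{g}u^m=d^2\binom{n+1}{m}u^m .
$$

The diagonal $\Delta:\cx\ra\cx\times_B\cx$ has normal bundle $\pi^*\ce^*$. Its Segre class is $c(\ce^*)^{-1}=c(\ce)$, by (2). So [F], Corollary 4.2.2 gives
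$$
f_*\big((-\xi)^r\big)=-\Delta_*\lambda_{r-g}\qquad(r\geq1),
$$
where $\lambda_k=0$ for $k<0$. Writing $r=g+k$ and applying Lemma 1.2 again, the pushforward of the second sum in (9) is
$$
-d\sum_{k=0}^m\binom{n+1}{g+k+1}\binom{g+m-k}{g}\lambda_k\,u^{m-k}.
$$
Finally
\begin{align*}
\binom{n+1}{g+k+1}\binom{g+m-k}{g}
&=\frac{(n+1)!}{(g+k+1)!\,g!\,(m-k)!}\\
&=\binom{n+1}{m}\binom{2g+1}{g}\frac{m!}{(m-k)!}\cdot\frac{(g+1)!}{(g+k+1)!}.
\end{align*}
Adding the two contributions and multiplying by $\tau^{b-m}$ yields (8). \eop

\section{The equation $d=\Gamma$}

\noindent
{\bf Proposition 3.1.} {\it If $d=\Gamma$, then $m=0$ and the members of $W$ are exceptional.}
\bigskip

We first bound the numbers $x_k$.

\head{Lemma 3.2.} {\it As far as they are defined, $x_0=1$, $x_1=x_2=2$ and $0\leq x_k\leq2^{k-1}$ for $k\geq2$. Moreover $x_k=0$ for $k>g$.}

\head{Proof.} The values of $x_1$ and $x_2$ come from $\lambda_1=2u$ and $\lambda_2=2u^2$. By (3) we have $0\leq x_{k+1}\leq2x_k$. The last assertion holds because $\ce$ has rank $g$. \eop

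\head{Proof of Proposition 3.1.} The degree $d=g!\,\chi$ is a multiple of $g!$. For $g\geq3$ we have $\chi\geq2g+2$ by (1), that is
$$
d\geq(2g+2)\,g! . \eqno(10)
$$
By (4) we have $m\leq g-1$ whenever $g\leq15$. We go through the values of $g$, using (7) and Lemma 3.2.

\medskip
\noindent
\underline{$g=1$}: Here $m=0$ and $d=\Gamma=3$. The members of $W$ are plane cubics.

\medskip
\noindent
\underline{$g=2$}: For $m=1$ one gets $\Gamma=10\,(1+\frac24)=15$, which is odd. So $m=0$ and $d=10$. Then $\chi=5$, and the members of $W$ span a $\Pe_4$.

\medskip
\noindent
\underline{$g=3$}: For $m=0,1,2$ the values of $\Gamma$ are $35$, $49$ and $\frac{203}{3}$. None of them is a multiple of $6$.

\medskip
\noindent
\underline{$g=4$}: For $m=0,1,2$ the values of $\Gamma$ are $126$, $168$ and $222$, whereas $d\geq240$. For $m=3$
$$
\Gamma=126\left(1+1+\frac27+\frac{x_3}{56}\right)=288+\frac94\,x_3 ,
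$$
which lies between $288$ and $297$. It is a multiple of $24$ only if $x_3=0$. By Lemma 1.3 the pushforward of $\tau^{b-3}$ under $\mu$ is a positive multiple of the fundamental class of the irreducible threefold $M=\mu(B)$. Hence $x_3=0$ means that $\lambda_3|M=0$ in $H^6(M,\mathbb{R})$. This contradicts (5).

\medskip
\noindent
\underline{$g=5$}: Since $m\leq4$,
$$
\Gamma\leq462\left(1+\frac87+\frac37+\frac4{21}+\frac4{105}\right)<1294 ,
$$
whereas $d\geq1440$.

\medskip
\noindent
\underline{$6\leq g\leq15$}: Using $m\leq g-1$ and $x_k\leq2^k$ we obtain
$$
\Gamma\leq\frac{2g+1}{g}\sum_{k=0}^{g-1}\binom{2g}{g+k+1}2^k
\leq\frac{2g+1}{g}\cdot\frac{3^{2g}}{2^{g+1}}
=\Big(1+\frac1{2g}\Big)\Big(\frac92\Big)^g .
$$
For $g=6$ this bound is less than $9000$, while (10) gives $d\geq10080$. On passing from $g$ to $g+1$ the bound for $\Gamma$ is multiplied by less than $\frac92$, and the bound (10) by $g+2$. So $\Gamma<d$.

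\medskip
\noindent
\underline{$g\geq16$}: Put $y=g^2/8$. Then $y\geq2g$, and $y\geq2m$ by (4). Since $x_k\leq2^k$, and $x_k=0$ for $k>g$,
$$
\Gamma\leq\sum_{k=0}^g t_k\qquad\mbox{with}\qquad t_k=\frac{(2g+1)!}{g!\,(g+k+1)!}\,y^k .
$$
From $t_{k+1}/t_k=y/(g+k+2)$ we see that $t_0\leq\ldots\leq t_{g-1}\leq2t_g$. Hence
$$
\Gamma\leq(2g+1)\,t_g=(2g+1)\,\frac{y^g}{g!}.
$$
The square of Euler's number $\mathrm{e}$ is less than $8$, so $(g!)^2>(g/\mathrm{e})^{2g}>y^g$. Thus $\Gamma<(2g+1)\,g!<d$. \eop

\section{Complete subvarieties of $\ch_{g,N}$}

The theorem of the introduction is the combination of the next two propositions.

\head{Proposition 4.1.} {\it Let $W\subset\ch_{g,N}$ be an irreducible complete subvariety of dimension $b\geq N-2g$. Then the members of $W$ are exceptional, the number of moduli of $W$ is $0$, and $b=N-2g$.}

\head{Proof.} Propositions 2.2 and 3.1 give the first two assertions. In particular $\dim V=2g+1$, and every member of $W$ spans a $\Pe_{2g}$. So $\alpha:\C^{N+1}\otimes\co_B\ra V\otimes T$ is surjective. Its kernel is a vector bundle of rank $N-2g$ with total Chern class $(1+\tau)^{-2g-1}$. Since $m=0$, Lemma 1.3 says that $\tau^b>0$. Hence the $b$--th Chern class of the kernel is nonzero, and $b\leq N-2g$. \eop

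\head{Proposition 4.2.} {\it Every $X\in\ch_{g,N}$ lies on an irreducible complete subvariety of $\ch_{g,N}$ of dimension $N-2g$ if $X$ is exceptional, and of dimension $N-2g-1$ otherwise.}

\head{Proof.} Let $r$ be the dimension in question. It is nonnegative by (1). Put $V=H^0(\co_X(1))$, let $R$ be the projective space of lines in $\Hom(\C^{N+1},V)$, and let $Y\subset R$ be the set of those maps which do not define an embedding of $X$ into $\Pe_N$. We claim that $Y$ is closed of codimension at least $r+1$.

If $X$ is exceptional, then $\dim V=2g+1$, and by (1) the set $Y$ consists of the maps which are not surjective. Its codimension is $N-2g+1$. In the other case consider the variety $Z$ and the bundle $\cs$ of Section 2 for the single variety $X$. A map belongs to $Y$ if and only if the composition $\C^{N+1}\ra V\ra\cs_z$ has rank at most $1$ for some $z\in Z$. For fixed $z$ this is a closed condition of codimension $N$. As $Z$ is projective of dimension $2g$, the claim follows.

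The given embedding of $X$ is a point of $R\setminus Y$. By the claim a general linear subspace $\Lambda\subset R$ of dimension $r$ through this point is disjoint from $Y$. It defines a morphism $\Lambda\ra\ch_{g,N}$ whose image contains $X$. The pullback of $\co_{\Pe_N}(1)$ to $X\times\Lambda$ is the ample bundle $\co_X(1)\boxtimes\co_\Lambda(1)$. Hence for every curve $C\subset\Lambda$ the image of $X\times C$ in $\Pe_N$ has dimension $g+1$. So no curve is contracted, and $\Lambda\ra\ch_{g,N}$ is finite. \eop

\head{Corollary 4.3.} {\it A family of nondegenerate abelian $g$--folds in $\Pe_{2g+1}$ over an irreducible complete variety is constant.}
\bigskip

For $g=1$ this is the result of Chang and Ran quoted in the introduction.

\section{Families with varying moduli}

A polarized abelian scheme has {\it maximal variation} if its moduli map is generically finite onto its image.

\head{Proposition 5.1.} {\it Let $\cx\ra B$ be a projective abelian scheme of relative dimension $g$ with maximal variation, over a smooth irreducible projective variety of dimension $b\geq1$. There is a closed embedding $\cx\hookrightarrow B\times\Pe_N$ over $B$ if and only if $N\geq2g+b+1$.}

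\head{Proof.} Suppose such an embedding exists, and let $W$ be the image of $B$ in $\ch_{g,N}$. Maximal variation gives $\lambda_1^b>0$ on $B$. The Hodge bundle is pulled back from $W$. Hence $W$ has dimension $b$, and its number of moduli is $b\geq1$. Proposition 4.1 shows that $b\leq N-2g-1$.

Conversely, form the bundle $\cs$ of Section 2 with a very ample line bundle on $\cx$ in place of $\Theta$. It has rank $2$ and is generated by the sections of this line bundle. Since $\dim Z=2g+b$, it is generated by $2g+b+2$ general such sections. They embed every fibre into $\Pe_{2g+b+1}$. \eop
\bigskip

The inequality in Proposition 2.2 holds for every $N$. It therefore restricts the polarizations which can stay very ample along a complete family.

\head{Proposition 5.2.} {\it Let $\cx\ra B$ be an abelian scheme of relative dimension $g$ over a smooth irreducible projective variety. Let $\cl$ be a line bundle which is very ample on every fibre, with $\chi$ independent sections there, and let $m$ be the dimension of the image of the moduli map.}
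\begin{itemize}
\item[(a)] {\it If $g=2$ and $m\geq1$, then $\chi\geq8$.}
\item[(b)] {\it If $g=3$, then $\chi\geq9$ for $m=1$, and $\chi\geq12$ for $m=2$.}
\end{itemize}

\noindent
{\bf Proof.} After tensoring with a sufficiently ample line bundle from $B$, the bundle $\cl$ embeds $\cx$ into some $B\times\Pe_N$. Apply Proposition 2.2 to the image of $B$ in $\ch_{g,N}$. With the values of $\Gamma$ found in Section 3 this gives $2\chi\geq15$ in case (a), and $6\chi\geq49$, respectively $6\chi\geq\frac{203}{3}$, in case (b). \eop

\section{Problems}

\noindent
(1) {\bf Curves of higher genus:} Lemma 1.1 (iii) has no counterpart for curves of genus at least $2$. In particular the method does not decide Benoist's question [B] whether there is a non--isotrivial complete family of smooth complex curves in $\Pe_3$.
\bigskip

\noindent
(2) {\bf Very ample polarizations:} What is the smallest $\chi$ for which the moduli space of abelian surfaces of type $(1,\chi)$ contains a complete curve along which the polarization is very ample? By Proposition 5.2 it is at least $8$.
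\bigskip

\noindent
(3) {\bf Positive characteristic:} Facts (3), (4) and (5) of Section 1 fail in characteristic $p$. Does the theorem remain true there?

\vspace{1.5cm}
\noindent
{\bf Literature:}
\begin{description}
\item[{[B]}] {\bf O. Benoist:} {\it Complete families of smooth space curves and strong semistability}; Math. Nachr. 291 (2018); arXiv:1311.5346.
\item[{[CR1]}] {\bf M.-C. Chang, Z. Ran:} {\it Closed families of smooth space curves}; Duke Math. J. 52 (1985), 707--713.
\item[{[CR2]}] {\bf M.-C. Chang, Z. Ran:} {\it Dimension of families of space curves}; Compositio Math. 90 (1994), 53--57.
\item[{[DPS]}] {\bf J.-P. Demailly, Th. Peternell, M. Schneider:} {\it Compact complex manifolds with numerically effective tangent bundles}; J. Algebraic Geom. 3 (1994), 295--345.
\item[{[F]}] {\bf W. Fulton:} {\it Intersection Theory}; Springer 1984.
\item[{[FC]}] {\bf G. Faltings, C.-L. Chai:} {\it Degeneration of Abelian Varieties}; Springer 1990.
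\item[{[G]}] {\bf Ph. Griffiths:} {\it Periods of integrals on algebraic manifolds III}; Publ. Math. IH\'ES 38 (1970), 125--180.
\item[{[GMST]}] {\bf S. Grushevsky, G. Mondello, R. Salvati Manni, J. Tsimerman:} {\it Compact subvarieties of the moduli space of complex abelian varieties}; arXiv:2404.06009.
\item[{[HM]}] {\bf G. Horrocks, D. Mumford:} {\it A rank 2 vector bundle on $\Pe^4$ with 15,000 symmetries}; Topology 12 (1973), 63--81.
\item[{[KS]}] {\bf S. Keel, L. Sadun:} {\it Oort's conjecture for $A_g\otimes\C$}; J. Amer. Math. Soc. 16 (2003), 887--900.
\item[{[M]}] {\bf D. Mumford:} {\it On the equations defining abelian varieties I}; Invent. Math. 1 (1966), 287--354.
\item[{[MFK]}] {\bf D. Mumford, J. Fogarty, F. Kirwan:} {\it Geometric Invariant Theory}; third edition, Springer 1994.
\item[{[V]}] {\bf A. Van de Ven:} {\it On the embedding of abelian varieties in projective spaces}; Ann. Mat. Pura Appl. 103 (1975), 127--129.
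\end{description}
\end{document}
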